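# A short proof of well-posedness for degenerate parabolic equations with discontinuous diffusion coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the well-posedness theorems of Kwon and Mészáros for drift-diffusion equations whose diffusion intensity jumps at a critical density. Density and pressure are both continuous functions of one unknown. Existence then follows from one energy estimate, and uniqueness from a comparison with solutions that stay away from vacuum. Neither optimal transport nor doubling of variables is used. The printed theorems need four corrections, each of which we justify by a counterexample.

2020 Mathematics Subject Classification: 35K65; 35D30; 35A02.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded convex domain with smooth boundary, let $Q=(0,T)\times\Omega$, and let $\Phi$ be Lipschitz. We study

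$$
\begin{cases}
\partial_t\rho-\Delta L_S(\rho,p)-\nabla\cdot(\rho\nabla\Phi)=0&\text{in }Q,\\
(\nabla L_S(\rho,p)+\rho\nabla\Phi)\cdot\mathbf n=0&\text{on }(0,T)\times\partial\Omega,\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega,
\end{cases}\tag{1.1}
$$

where $\rho\ge0$, $L_S(\rho,p)=[\rho S'(\rho)-S(\rho)+S(1)]\mathbb 1_{\{\rho\ne1\}}+p\,\mathbb 1_{\{\rho=1\}}$, and

$$
p=S'(1-)\ \text{ if }\rho<1,\qquad p\in[S'(1-),S'(1+)]\ \text{ if }\rho=1,\qquad p=S'(1+)\ \text{ if }\rho>1.\tag{1.2}
$$

Such equations model sandpiles and starvation driven dispersal. Kwon and Mészáros [KM] treated them as Wasserstein gradient flows, under the following assumptions.

**Assumption 1.1.** $S:[0,\infty)\to\mathbb R$ is continuous, strictly convex, superlinear and $C^2$ on $(0,\infty)\setminus\{1\}$. For some $m\ge1$ and $c>0$, we have $S''(s)\ge cs^{m-2}$ on $(0,1)$.

**Assumption 1.2.** For some $r\ge1$ and $c>0$, we have $cs^{r-2}\le S''(s)\le c^{-1}s^{r-2}$ on $(1,\infty)$.

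A *solution* is a pair satisfying (1.2), with $\rho,L_S(\rho,p)\in L^1(Q)$, such that

$$
\int_Q\big(\rho\,\partial_t\psi+L_S(\rho,p)\Delta\psi-\rho\nabla\Phi\cdot\nabla\psi\big)+\int_\Omega\rho_0\,\psi(0,\cdot)=0\tag{1.3}
$$

for all $\psi\in C^\infty(\overline Q)$ with $\partial_{\mathbf n}\psi=0$ and $\psi(T,\cdot)=0$. We write $L^2H^1$ for $L^2(0,T;H^1(\Omega))$, and similarly for other spaces. Limits in $t$ are taken outside a null set.

Two conditions on the potential will appear:

$$
-\int_\Omega\nabla\Phi\cdot\nabla\psi\le\Lambda\int_\Omega\psi\quad\text{for all }0\le\psi\in C^1(\overline\Omega),\tag{1.4}
$$

$$
\Big|\int_\Omega\nabla\Phi\cdot\nabla\psi\Big|\le C\|\psi\|_\infty\quad\text{for all }\psi\in C^1(\overline\Omega).\tag{1.5}
$$

For bounded data, [KM] assumes $\nabla\Phi\in BV$, $[\Delta\Phi]_+\in L^\infty$ and $\nabla\Phi\cdot\mathbf n>0$. This implies (1.4), by integration by parts. Condition (1.5) follows from (1.4), applied to $\|\psi\|_\infty\pm\psi$. It also holds whenever $\nabla\Phi\in BV$.

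Throughout, *uniqueness* means that $\rho$ is unique and that $p_t$ is unique for a.e. $t$ with $\rho_t\not\equiv1$. The remaining times occur only if $|\Omega|=1$, and there $p_t$ is unique up to a constant.

**Theorem 1.1.** *Suppose that Assumption 1.1 and (1.4) hold, and let $\rho_0$ be a bounded probability density. There is a solution with $\rho\in L^\infty(Q)$ and $p\in L^2H^1\cap L^\infty(Q)$. There is at most one solution with $\rho\in L^\infty(Q)$ and $\rho^m\in L^2H^1$. If*

$$
\inf_{(1,M)}S''>0\quad\text{for every }M>1,\tag{1.6}
$$

*then $\rho^m\in L^2H^1$, and the solution is unique among all solutions with bounded density.*

**Theorem 1.2.** *Suppose that Assumptions 1.1 and 1.2 hold, and let $\rho_0$ be a probability density with $S(\rho_0)\in L^1$. Set*

$$\beta=2r-1+\frac{2r}d.$$

*There is a solution with $\rho\in L^\beta(Q)$ and $p\in L^2H^1\cap L^\infty(Q)$. It satisfies*

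$$
\rho^{m-\frac12}\in L^2H^1\ \text{ if }m\le r,\qquad \rho^{m-\frac12}\in L^qW^{1,q}\ \text{ if }r<m<r+\tfrac\beta2,
$$

*where $\frac1q=\frac12+\frac{m-r}\beta$, so that $q\in(1,2)$.*

*Suppose also that $m\le2$ or that (1.5) holds. Then there is at most one solution with $\rho\in L^{2r}(Q)$. In particular, the solution above is unique in its class if $\beta\ge2r$. For every value of $\beta$, it is the only solution such that $\rho\in L^{2r}((\tau,T)\times\Omega)$ for all $\tau>0$ and $\rho_t\to\rho_0$ in $L^1$ as $t\downarrow0$.*

These results contain [KM, Theorems 1.1 and 1.2], except at four points where the printed statements are false.

1. In [KM] the exponent is $\beta_{KM}=(2r-1)d/(d-2)$, any finite number if $d=2$, and $\infty$ if $d=1$. The argument of Lemma 2.10 there only yields $\rho\in L^{2r-1}L^{\beta_{KM}}$, which we also obtain. Our $\beta$ and the resulting range of $m$ are optimal (Section 6.1).
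2. Condition (1.6) is absent from [KM, Theorem 1.1], although a lower bound on $S''$ is used in its proof. Without it, $\rho^m\in L^2H^1$ can fail (Section 6.2).
3. The pressure need not be unique when $\rho_t\equiv1$ (Section 6.2).
4. [KM, Theorem 1.2] asserts uniqueness for every Lipschitz $\Phi$. This fails for each $m>2$ when $d=3$ (Section 6.3). We do not decide whether it fails when $d=2$.

Let us place the proof among earlier works. The proof in [KM] goes through minimizing movements and subdifferential calculus, and treats four classes of energies separately. We use instead the classical Kirchhoff variable, as in Alt and Luckhaus [AL], together with smooth approximation. This route was taken for continuous nonlinearities by Bertsch and Hilhorst [BH]. The closest existence result is that of Chlebicka, Gómez-Castro and Wichrowski [CGW], for $C^2$ energies with a doubling condition, and Section 3 has the same outline. Our compactness step is Kruzhkov's [Kru].

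For uniqueness, the duality method and the use of positive approximate solutions are classical [ACP, Vaz], and [KM] also argues by duality. With a degenerate diffusion, the usual dual estimate differentiates the drift. Thus Kim and Zhang [KZ] assume a Lipschitz drift and leave open the uniqueness of weak solutions for rough drifts. Igbida [Igb] treats $H^1$ drifts with bounded divergence by doubling of variables. The threshold $m=2$ corresponds to the Hölder condition in Otto's contraction theorem [Ott], proved by doubling the time variable.

The step that appears to be new is to compare each solution with a solution of the equation whose drift term is $\nabla\cdot((\rho-\delta)\nabla\Phi)$. The latter stays above $\delta$. The dual problem is therefore nondegenerate, and the drift is never differentiated.

Sections 2–5 contain the whole proof and use only the textbook facts of Appendix A. Section 6 contains the counterexamples and is not needed for the theorems.

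## 2. The change of unknown and properties of the energy

Put $V=\nabla\Phi$ and $f(s)=sS'(s)-S(s)+S(0)$, with $f(0)=0$ and $f(1)=f(1-)$. Since $df=s\,dS'$, the function $f$ is strictly increasing. Convexity gives $0\le f(s)\le S(2s)-2S(s)+S(0)$, so $f(0+)=0$. The function

$$
H(s)=s\int_1^s\frac{f(\tau)}{\tau^2}\,d\tau
$$

differs from $S$ by an affine function.

More generally, call $f:[0,\infty)\to[0,\infty)$ *admissible* if it is strictly increasing, $f(0+)=f(0)=0$, and the associated $H$ is superlinear. Then $H$ is strictly convex and $H\ge-f(1)$. After its jumps are filled in, $f$ has a **continuous** nondecreasing inverse $b:[0,\infty)\to[0,\infty)$.

The formula $u=L_S(\rho,p)+S(0)-S(1)$ is a bijection from the pairs satisfying (1.2) onto $[0,\infty)$. Its inverse is

$$
\rho=b(u),\qquad p=\min\big\{\max\{u+S(1)-S(0),\,S'(1-)\},\,S'(1+)\big\}.\tag{2.1}
$$

So (1.1)–(1.2) is the single equation

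$$
\partial_t\rho=\Delta u+\nabla\cdot(\rho V),\qquad\rho=b(u),\quad u\ge0.\tag{2.2}
$$

All equations below are understood as in (1.3), with zero total flux through $\partial\Omega$. At each Lebesgue point $t$ of $t\mapsto\rho_t\in L^1$, the identity (1.3) also holds on $(0,t)$, with right-hand side $\int\rho_t\,\psi(t,\cdot)$ and no terminal condition on $\psi$.

## 3. Existence for a general nonlinearity

**Theorem 3.1.** *Let $f$ be admissible and let $\rho_0\ge0$ satisfy $\rho_0,H(\rho_0)\in L^1$. Then (2.2) has a solution with the following properties.*

1. *$\nabla u=\sqrt\rho\,G$ with $G\in L^2(Q)$, and $\int H(\rho_t)\le\int H(\rho_0)+Ct$.*
2. *$\rho_t\to\rho_0$ in $L^1$ as $t\downarrow0$.*
3. *If $\rho_0$ is bounded and (1.4) holds, then $\rho$ is bounded.*
4. *If $s\le C(1+f(s))$, then $u\in L^2(\tau,T;H^1)$ for every $\tau>0$, and also for $\tau=0$ if $\rho_0$ is bounded.*

An *approximation* is a sequence $(f_n,V_n,\rho_{0,n})$ such that:

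- $f_n\in C^\infty(\mathbb R)$, $f_n(0)=0$, $f_n'$ is positive and constant near $\pm\infty$, and $f_n\to f$ at the continuity points of $f$;
- $V_n\in C_c^\infty(\Omega;\mathbb R^d)$, $|V_n|\le\|V\|_\infty$, and $V_n\to V$ in $L^1$;
- $\rho_{0,n}$ is smooth, positive and constant near $\partial\Omega$, $\rho_{0,n}\to\rho_0$ in $L^1$, and $\int H_n(\rho_{0,n})\to\int H(\rho_0)$.

Here $H_n$ is associated with $f_n$. Both $H_n\to H$ and $b_n:=f_n^{-1}\to b$ hold locally uniformly on $[0,\infty)$. Let $\rho_n>0$ be the classical solution for these data, given by (A1), and put $u_n=f_n(\rho_n)$.

**Lemma 3.2.** *For every approximation, a subsequence of $(\rho_n)$ converges in $L^1(Q)$ to a solution of (2.2) with property 1.*

*Proof.* **Step 1: the estimate.** Mass is conserved and $H_n''(s)=f_n'(s)/s$. Hence

$$
\frac d{dt}\int H_n(\rho_n)=-\int\frac{|\nabla u_n|^2}{\rho_n}-\int V_n\cdot\nabla u_n\le-\frac12\int\frac{|\nabla u_n|^2}{\rho_n}+C.\tag{3.1}
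$$

So $G_n=\nabla u_n/\sqrt{\rho_n}$ is bounded in $L^2(Q)$, and $\nabla u_n$ is bounded in $L^2L^1$. At each time, the mass bound gives $\rho_n\le C$, and thus $u_n\le C$, on half of $\Omega$. By Poincaré's inequality,

$$
\|u_n\|_{W^{1,k}(\Omega)}\le C(1+\|\nabla u_n\|_{L^k(\Omega)}),\qquad k=1,2.\tag{3.2}
$$

By Sobolev's inequality, $u_n$ is then bounded in $L^\gamma(Q)$ for some $\gamma>1$. Since $H_n(s)/s$ increases, (3.1) also gives, for $k>1$,

$$
\limsup_n\,\sup_t\int_{\{\rho_n>k\}}\rho_n\le\frac{Ck}{H(k)},\quad\text{which tends to }0\text{ as }k\to\infty.\tag{3.3}
$$

**Step 2: compactness.** The functions $\min(b_n,k)$ converge uniformly to $\min(b,k)$, which is a uniform limit of Lipschitz functions. By (3.3), for each $\varepsilon>0$ there is therefore a Lipschitz $g$ with $\limsup_n\|\rho_n-g(u_n)\|_{L^1(Q)}\le\varepsilon$.

Let $\eta_h$ be a mollifier in space, and let $Q'=(0,T)\times\Omega'$ with $\Omega'\Subset\Omega$ smooth. Then

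$$
\limsup_n\|\rho_n-\eta_h*\rho_n\|_{L^1(Q')}\le2\varepsilon+Ch\operatorname{Lip}(g).
$$

For fixed $h$, the sequence $\eta_h*\rho_n$ is bounded in $W^{1,1}(Q')$, because $\partial_t\rho_n$ is the divergence of a field bounded in $L^1(Q)$. Thus $(\rho_n)$ is precompact in $L^1(Q')$, and by (3.3) in $L^1(Q)$.

**Step 3: the limit.** Along a subsequence, $\rho_n\to\rho$ a.e. and in $L^1$, $u_n\rightharpoonup u$ in $L^\gamma$, and $G_n\rightharpoonup G$ in $L^2$. By monotonicity,

$$f(\rho-)\le\liminf u_n\le\limsup u_n\le f(\rho+)\quad\text{a.e.},$$

where $f(0-):=0$. The weak limit $u$ lies between the same bounds, which means that $\rho=b(u)$. The weak formulation passes to the limit. Since $\sqrt{\rho_n}\to\sqrt\rho$ in $L^2$, we get $\nabla u=\sqrt\rho\,G$. The energy inequality follows from (3.1) and Fatou's lemma. ∎

*Proof of Theorem 3.1.* We first choose an approximation.

For $\rho_{0,n}$, truncate and mollify $\rho_0$ and add $1/n$, in such a way that $\int H(\rho_{0,n})\to\int H(\rho_0)$. These data are uniformly bounded if $\rho_0$ is bounded.

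For $f_n$, continue $f$ with slope one beyond a large value, extend it oddly, and mollify with an even kernel. We take $f_n$ so close to $f$ that $|H_n-H|\le1/n$ on the range of $\rho_{0,n}$. A bound $s\le C(1+f(s))$ is inherited uniformly in $n$.

For $V_n$, assume $0\in\Omega$, extend $V$ by zero, and mollify $V(\lambda_nx)$, where $\lambda_n\downarrow1$. By convexity, a small enough mollifier keeps the support inside $\Omega$.

Lemma 3.2 now gives a solution with property 1. Condition (1.4) implies $\nabla\cdot V\le\Lambda$ in $\mathcal D'(\mathbb R^d)$. Then $\nabla\cdot V_n\le\lambda_n\Lambda$, and (A1) gives property 3.

For property 2 we follow Visintin [Vis]. By the equation and the energy bound, $\rho_t\rightharpoonup\rho_0$ in $L^1$. By property 1 and weak lower semicontinuity, the nonnegative function $H(\rho_t)+H(\rho_0)-2H\big(\frac{\rho_t+\rho_0}2\big)$ has integral tending to zero. Strict convexity gives $\rho_t\to\rho_0$ in measure, hence in $L^1$.

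For property 4, let $y(t)=\int_\Omega\int_0^{\rho_n}f_n$ and $X(t)=\|\nabla u_n\|_{L^2(\Omega)}$. Testing the equation with $u_n$ gives $y'+\frac12X^2\le C\int\rho_n^2$. Put $k=2+2/d$ and $\theta=k/(k-1)<2$. We use $\rho_n\le C(1+u_n)$, Hölder's inequality for the measure $\rho_n\,dx$, Sobolev's inequality and (3.2):

$$
y+\int\rho_n^2\le C\int\rho_n(1+u_n)\le C\|1+u_n\|_{L^k}^{\theta}\le C(1+X)^\theta .
$$

Hence $y'+\frac14X^2\le C$ and $y'+cy^{2/\theta}\le C$. The second inequality bounds $y(\tau)$ independently of $n$ for $\tau>0$, and $y(0)$ is bounded if $\rho_0$ is. The first then bounds $\int_\tau^TX^2$. ∎

## 4. Uniqueness by comparison with positive solutions

**Theorem 4.1.** *Suppose that Assumption 1.1 holds, and that $m\le2$ or (1.5) holds. Let $u^1,u^2\in L^2(Q)$ solve (2.2) with data $\rho_0^1,\rho_0^2\in L^1$. Assume one of the following:*

*(a) $\inf_{(1,\infty)}f'>0$;*

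*(b) $(\rho^i-1)_+\in L^2H^1$ for $i=1,2$.*

*Then $\|\rho_t^1-\rho_t^2\|_{L^1}\le\|\rho_0^1-\rho_0^2\|_{L^1}$ for a.e. $t$. If the data agree, then $u_t^1-u_t^2$ is constant for a.e. $t$, and it vanishes unless $\rho_t^1\equiv1$.*

The proof rests on a linear estimate.

**Lemma 4.2.** *Let $z,E\in L^2(Q)$ and $w=Az$, where $A$ is measurable, $0\le A\le K$ and $K\ge1$. Suppose that*

$$\partial_tw=\Delta z+\nabla\cdot(wV+E),\qquad w(0)=w_0\in L^1.$$

*Let $t$ be a Lebesgue point of $w$, and let $\zeta\in C_c^\infty(\Omega)$ with $|\zeta|\le1$. Then there is $\psi\in L^2(0,t;H^1)$ such that*

$$
|\psi|\le1,\qquad\|\nabla\psi\|_{L^2}\le CK,\qquad\int_\Omega w_t\,\zeta\le\|w_0\|_{L^1}-\int_0^t\!\!\int_\Omega E\cdot\nabla\psi ,
$$

*where $C$ depends only on $\zeta$, $\|V\|_\infty$ and $|Q|$.*

*Proof.* Choose smooth $A_n$ with $1/n\le A_n\le K$ and $z(A_n-A)/\sqrt{A_n}\to0$ in $L^2$. This is possible because, for $\max(A,1/n)$ in place of $A_n$, the quotient is at most $|z|/\sqrt n$ in absolute value; it then suffices to mollify. Take $V_n\to V$ a.e. as in Section 3. By (A2) we may solve

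$$
\partial_t\psi_n+A_n^{-1}\Delta\psi_n-V_n\cdot\nabla\psi_n=0,\qquad\partial_{\mathbf n}\psi_n=0,\qquad\psi_n(t,\cdot)=\zeta,
$$

and $|\psi_n|\le1$.

Let $X=\|\nabla\psi_n\|_{L^2}$ and $Y=\|A_n^{-1/2}\Delta\psi_n\|_{L^2}$, with norms on $(0,t)\times\Omega$. Multiplying the equation by $\Delta\psi_n$ gives

$$Y^2\le\tfrac12\|\nabla\zeta\|_{L^2}^2+C\sqrt K\,XY,\qquad\text{so}\qquad Y\le C(1+\sqrt K\,X).$$

On the other hand, $|\psi_n|\le1$ gives

$$X^2=-\iint\psi_n\Delta\psi_n\le C\sqrt K\,Y\le C(\sqrt K+KX).$$

Thus $X\le CK$, and $Y$ is bounded in $n$. Testing the equation for $w$ with $\psi_n$ yields

$$
\int w_t\zeta-\int w_0\,\psi_n(0,\cdot)=\iint\frac{z(A_n-A)}{\sqrt{A_n}}\,\frac{\Delta\psi_n}{\sqrt{A_n}}+\iint w\,(V_n-V)\cdot\nabla\psi_n-\iint E\cdot\nabla\psi_n .
$$

The first two terms on the right tend to zero. Let $\psi$ be a weak limit point of $\psi_n$. ∎

*Proof of Theorem 4.1.* Assumption 1.1 persists when $m$ is increased, so we may assume $m\ge2$. Let $\delta\downarrow0$ along a sequence in $(0,1)$, and put $\varepsilon=\delta^{m-1}$. Set $e(s)=0$ in case (a) and $e(s)=(s-1)_+$ in case (b). Define

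$$g=f+\varepsilon e,\qquad v^i=u^i+\varepsilon e(\rho^i).$$

Then $(\rho^i,v^i)$ lies on the filled-in graph of $g$, and $g'\ge c\varepsilon$ on $[\delta/2,\infty)\setminus\{1\}$.

Apply Theorem 3.1 to the admissible function $g(\cdot+\delta)-g(\delta)$, with datum $\min(\rho_0^1,1/\delta)$. Add $\delta$ to the density and $g(\delta)$ to the other unknown. We obtain a pair $(\hat\rho,\hat v)$ on the graph of $g$ such that

$$
\partial_t\hat\rho=\Delta\hat v+\nabla\cdot\big((\hat\rho-\delta)V\big),\qquad\hat\rho\ge\delta,
$$

and $\hat v\in L^2(Q)$ by property 4. The initial datum of $\hat\rho$ tends to $\rho_0^1$ in $L^1$.

Since $\hat\rho\ge\delta$, at least half of the interval between $\rho^i$ and $\hat\rho$ lies in $[\delta/2,\infty)$. So $w=\rho^i-\hat\rho$ and $z=v^i-\hat v$ satisfy the hypotheses of Lemma 4.2, with

$$K=C/\varepsilon,\qquad E=\delta V-\varepsilon\nabla e(\rho^i).$$

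Fix $\zeta$ and a Lebesgue point $t$ common to all these functions, and let $\psi_\delta$ be given by the lemma. We claim that $\iint E\cdot\nabla\psi_\delta\to0$.

Indeed, $\varepsilon\psi_\delta$ is bounded in $L^2(0,t;H^1)$ and tends to zero uniformly, so $\varepsilon\nabla\psi_\delta\rightharpoonup0$ in $L^2$. This disposes of the second term of $E$. If $m=2$, then $\delta=\varepsilon$, and it disposes of the first term as well. Otherwise (1.5), extended by density to $H^1\cap L^\infty$, gives $|\iint\delta V\cdot\nabla\psi_\delta|\le C\delta$. This proves the claim, and therefore

$$
\limsup_{\delta\to0}\int(\rho_t^i-\hat\rho_t)\,\zeta\le\|\rho_0^i-\rho_0^1\|_{L^1}.
$$

Add this inequality for $(i,\zeta)=(1,\zeta)$ and for $(2,-\zeta)$. Taking the supremum over $\zeta$ gives the contraction.

If $\rho^1=\rho^2$, then $\int_Q(u^1-u^2)\Delta\psi=0$ for every test function. As $\Delta\psi(t,\cdot)$ ranges over all smooth functions of mean zero, $u^1-u^2$ depends only on $t$. It vanishes wherever $\rho^1\ne1$. ∎

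## 5. Bounded data and data of finite energy

Let $u$ be the solution given by Theorem 3.1. By (2.1), $p$ is bounded and $\nabla p=\mathbb 1_{\{\rho=1\}}G$. Hence $p\in L^2H^1\cap L^\infty(Q)$ in both theorems.

*Proof of Theorem 1.1.* By properties 1 and 3, $u$ is bounded and belongs to $L^2H^1$. Bounded solutions with $\rho^m\in L^2H^1$ fall under Theorem 4.1(b), so there is at most one.

Under (1.6), $f'(s)\ge cs^{m-1}$ on bounded sets. So $b^m$ is locally Lipschitz on $[0,\infty)$, and $\rho^m\in L^2H^1$. Given any two bounded solutions, we may modify $S$ above their range so that Theorem 4.1(a) applies. ∎

*Proof of Theorem 1.2.* We have $f'\ge cs^{m-1}$ on $(0,1)$ and $f'\ge cs^{r-1}$ on $(1,\infty)$. Put $v=\max(\rho,1)^{r-1/2}$. The chain rule, applied to Lipschitz truncations of powers of $b$, gives

$$
|\nabla v|\le C|G|,\qquad|\nabla\rho^{m-1/2}|\le C\max(\rho,1)^{m-r}\,|G|.\tag{5.1}
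$$

As in (3.2), the functions themselves are controlled by their gradients. Thus $v\in L^2H^1$, and in particular $\rho\in L^{2r-1}L^{\beta_{KM}}$.

The energy and mass bounds give $\rho\in L^\infty L^r$, that is, $v\in L^\infty L^k$ with $k=r/(r-\frac12)$. By (A3), $v\in L^{2+2k/d}(Q)$, which says that $\rho\in L^\beta(Q)$. The second inequality in (5.1) and Hölder's inequality now give both assertions on $\rho^{m-1/2}$.

By Assumption 1.2, $1+u$ is comparable to $1+\rho^r$. So Theorem 4.1(a) gives uniqueness in $L^{2r}(Q)$. Our solution belongs to the last class in the statement, by properties 2 and 4. Given two solutions in that class, apply Theorem 4.1(a) on $(\tau,T)$ and let $\tau\downarrow0$. ∎

**Remark 5.1.** The function $\xi=S'(\rho)\mathbb 1_{\{\rho\ne1\}}+p\,\mathbb 1_{\{\rho=1\}}$ equals $\Gamma(u)$, where $\Gamma'=1/b$. Define $\nabla\xi$ on $\{\rho>0\}$ through the truncations $\Gamma(\max(u,\varepsilon))$. Then $\rho\nabla\xi=\nabla u\in L^1(Q)$. This is the continuity equation of [KM, Theorem 1.3], with no restriction on the exponents.

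## 6. Discussions

### 6.1. The optimal summability exponent – an example

Fix $S$ and $\Phi$ as in Theorem 1.2, and let $\gamma>\beta$. Assume $0\in\Omega$ and take $\rho_0=c|x|^{-a}$ with $a<d/r$, which has finite energy. Suppose that some solution has $\rho\in L^\gamma(Q)$.

For small $R$, put $\tau=R^{2+d-d/r}$ and $Z=(0,\tau)\times B_R$, so that $|Z|=CR^{d\beta/r}$. Test (1.3) with a cutoff adapted to $Z$. Hölder's inequality gives

$$
R^{d-a}\le C\int_Z\big(\tau^{-1}\rho+R^{-2}(1+\rho^r)\big)\le CR^{\,d-\frac dr+\frac dr(1-\frac\beta\gamma)}.
$$

This fails as $R\to0$ if $a$ is close to $d/r$. So $\beta$ cannot be increased, whereas $\beta_{KM}>\beta$.

Next let $m\ge r+\beta/2$. Suppose that $\rho\in L^\infty L^r$, which is automatic if $r=1$, and that $\rho^{m-1/2}\in L^qW^{1,q}$ with $q>1$. Then (A3) gives $\rho\in L^\gamma(Q)$ with $\gamma=q(m-\frac12+\frac rd)>\beta$. So the range of $m$ is optimal too.

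### 6.2. Degeneracy at the critical density – two examples

Let $\Omega=(-l,l)$ and $\Phi=x^2$. Let $S(s)=s\log s$ on $[0,1]$, and $S'(s)=2+(s-1)^2$ for $s>1$. With $a=\frac14$ and $l=\frac12-\frac\pi{64}$, the pair

$$\rho=1+(a^2-x^2)_+^{1/2},\qquad p=2-(x^2-a^2)_+$$

is a stationary solution of mass one, and $\rho^m\notin H^1$.

No other bounded solution has this datum. Indeed, for two such solutions, $W=\int_{-l}^x(\rho^1-\rho^2)$ lies in $L^2H_0^1$ and satisfies $\partial_tW=\partial_x(u^1-u^2)+2x\,\partial_xW$. Hence

$$\frac12\frac d{dt}\int W^2=-\int(u^1-u^2)(\rho^1-\rho^2)-\int W^2\le0 .$$

So (1.6) cannot be omitted.

For the second example, let $|\Omega|=1$ and $\operatorname{osc}\Phi<S'(1+)-S'(1-)$. Then $\rho\equiv1$, $p=c-\Phi$ is a solution for a whole interval of constants $c$.

### 6.3. Loss of uniqueness for a Lipschitz potential – an example

**Proposition 6.1.** *Let $d=3$ and $m>2$. Let $S$ satisfy Assumptions 1.1 and 1.2, with $S(s)=s^m/(m-1)$ on $[0,1]$. There are a ball $\Omega$, a Lipschitz $\Phi$ and a continuous probability density $\rho_0$ admitting two solutions with different densities. Both have property 1 of Theorem 3.1, and $\rho\in L^\infty L^\gamma$ for all $\gamma<\infty$.*

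For $r=m$, these solutions meet every requirement of [KM, Theorem 1.2]. The idea is that mass reaches a Cantor set at zero density, and may then leave through either of two networks of pipes. Self-similar flows have been used to defeat uniqueness for transport equations since Aizenman [Aiz].

*Proof.* **Step 1: pipes.** A *pipe* is a compact region with smooth coordinates $(s,y)\in[0,1]\times[-1,1]^2$ such that $\nabla s\perp\nabla y_1,\nabla y_2$. The field $\nabla y_1\times\nabla y_2$ is then divergence free and parallel to $\nabla s$.

A thin tube of square section about a plane curve is a pipe, in normal coordinates. So is a nozzle $\{|x_1|,|x_2|\le R(x_3)\}$, with $R>0$ constant near both ends. For the nozzle, write $x'=(x_1,x_2)$ and take $y=x'/R(x_3)$. Let $s$ be the value at time $|x'|^2/2$ of the solution of $\dot\xi=R'(\xi)/R(\xi)$ starting at $x_3$. Then $\nabla s$ is a positive multiple of $(x'R'/R,1)$, as required. Such pieces can be joined along their straight ends, and $s$ can be reparametrized.

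Let $N$ be a large perfect square and $\lambda=N^{-1/3}/10$. Choose $N$ maps $F_\alpha(x)=\lambda x+c_\alpha$ sending the unit cube to disjoint cubes in its interior. Their attractor $\mathcal K$ is a null set; let $\nu$ be its uniform probability measure.

Fix three disjoint axis-parallel squares $\Sigma_0,\Sigma_1,\Sigma_2$ in the bottom face of the unit cube, and cut each into $N$ equal squares $\Sigma_{j\alpha}$. Join $\Sigma_{j\alpha}$ to $F_\alpha(\Sigma_j)$ by a pipe lying in the unit cube and outside the small cubes. These $3N$ pipes can be given disjoint interiors: place short nozzles at the ends, and connect them by thin tubes along disjoint axis-parallel paths with rounded corners. We arrange that each pipe is a vertical prism near its ends, with $\nabla s=e_3$ near the entrance and $\nabla s=e_3/\lambda$ near the exit.

**Step 2: three networks.** The images of these pipes under $k$-fold compositions of the $F_\alpha$ form *generation $k$*. For $j=0,1,2$, let $U_j$ be the union of the open pipes of family $j$ in all generations, together with their open entrance squares for $k\ge1$. The sets $U_j$ are open and disjoint. Constants below do not depend on $k$.

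In generation $k$, set

$$\tau=k+s,\qquad J=\pm\tfrac14N^{-k-1}\,\nabla y_1\times\nabla y_2=a\nabla\tau,$$

with the sign chosen so that $a>0$. Both $\tau$ and $J$ are smooth across the junctions, and $\nabla\cdot J=0$. By scaling,

$$a\le C(N\lambda)^{-k},\qquad|\nabla a|\le C(N\lambda^2)^{-k},\qquad|\nabla\tau|\le C\lambda^{-k}.$$

Let $\chi_0=0$ and $\chi_k(y)=\min\{1,2^k\operatorname{dist}(y,\partial[-1,1]^2)\}$ for $k\ge1$. Let $\tilde\chi_k$ consist of $N$ reduced copies of $\chi_k$ tiling the square. In generation $k$, put

$$\chi=(1-s)\chi_k(y)+s\,\tilde\chi_{k+1}(y),\qquad\chi_-=(2\chi-1)_+,\qquad\chi_+=\min(2\chi,1).$$

Then $\chi$ is continuous, vanishes on $\partial U_j\setminus\mathcal K$, and satisfies $|\nabla\chi|\le C(2/\lambda)^k$. The level set $\{\chi=\frac12\}$ is null.

In generation $k$, we have $\chi=1$ except for $y$ in a set of measure at most $C2^{-k}$. So $g_j=\mathbb 1_{U_j}J\cdot\nabla\chi_-$ has $L^1$ norm at most $C2^{-k}$ there, and $g_j\in L^1$. Apply the divergence theorem to the first $k$ generations and let $k\to\infty$. This gives

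$$
\nabla\cdot(\mathbb 1_{U_j}\chi_-J)=g_j-\nu\quad\text{in }\mathcal D'(\mathbb R^3),\qquad\int g_j=1.\tag{6.1}
$$

**Step 3: the potential.** Let $\theta=\lambda/2$. On $U_j$ define

$$\mu_j=\chi_+\theta^{\tau},\qquad\sigma_j=\kappa\,\chi_-\,a\,\theta^{-\tau},$$

and extend both by zero. In generation $k$,

$$
|\nabla\mu_j|\le C,\qquad\sigma_j\le C\Big(\frac2{N\lambda^2}\Big)^k,\qquad|\nabla\sigma_j^{m-1}|\le C\Big[\Big(\frac2{N\lambda^2}\Big)^{m-1}\frac2\lambda\Big]^k .
$$

The bracket is a constant multiple of $N^{(2-m)/3}$. Since $m>2$, we can fix $N$ so that the bracket and $2/(N\lambda^2)$ are both less than one. Then $\mu_j$ and $\sigma_j^{m-1}$ are Lipschitz on $\mathbb R^3$. Choose $\kappa>0$ so that $\sigma_j\le\frac14$.

Let $\Omega$ be a ball containing the closed unit cube, and set

$$\Phi=\mu_0-\mu_1-\mu_2-\frac m{m-1}\sum_{j=0}^2\sigma_j^{m-1},\qquad\bar\rho^i=\sigma_0+\sigma_i\quad(i=1,2).$$

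On $U_j$ we have $\sigma_j\nabla\mu_j=-\kappa'\chi_-J$, with $\kappa'=\kappa|\log\theta|$. The measure $\nu$ therefore cancels in (6.1), and

$$
D_i:=\Delta(\bar\rho^i)^m+\nabla\cdot(\bar\rho^iV)=\kappa'(g_i-g_0)\in L^1 .
$$

**Step 4: two solutions.** Fix $i$ and write $\bar\rho=\bar\rho^i$. Let $\eta_n$ be mollifiers. The set $\partial\{\bar\rho>0\}$ is null. So there are fields $W_n\in C_c^\infty(\Omega\setminus\operatorname{spt}(\eta_n*\bar\rho))$, bounded by $\|V\|_\infty$, which converge in $L^1$ to $V\mathbb 1_{\{\bar\rho=0\}}$. Take $\varepsilon_n\downarrow0$ with $\varepsilon_n\|\nabla\cdot W_n\|_{L^1}\to0$, and put

$$
\rho_{0,n}=(\eta_n*\bar\rho^m+\varepsilon_n^m)^{1/m},\qquad V_n=\frac{\eta_n*(\bar\rho V)}{\rho_{0,n}}+W_n .
$$

Jensen's inequality gives $|V_n|\le\|V\|_\infty$, and $V_n\to V$ in $L^1$. Complete this to an approximation with $f_n=f$ on $[\varepsilon_n,\frac12]$ and $f_n'\ge c$ on $[2,\infty)$. Then

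$$\Delta f_n(\rho_{0,n})+\nabla\cdot(\rho_{0,n}V_n)=\eta_n*D_i+\varepsilon_n\nabla\cdot W_n.$$

Apply (A4) to $\rho_n$ and the time-independent function $\rho_{0,n}$. Lemma 3.2 then gives a solution $\rho^i$ such that $h_t=(\rho_t^i-\bar\rho^i)/t$ satisfies $\|h_t\|_{L^1}\le\|D_i\|_{L^1}$.

For $\gamma\ge3$, testing with $(\rho_n-2)_+^{\gamma-1}$ gives $\frac d{dt}\int(\rho_n-2)_+^\gamma\le C\big(1+\int(\rho_n-2)_+^\gamma\big)$. So $\rho^i\in L^\infty L^\gamma$ for all finite $\gamma$. It follows that $u^i_t\to(\bar\rho^i)^m$ in $L^1$, and hence that $h_t\to D_i$ in distributions, as $t\downarrow0$.

Let $U=U_0\cup U_1\cup U_2$, which carries $D_i$. For $\omega\in C_c^\infty(U)$ with $0\le\omega\le1$, lower semicontinuity and the bound on $\|h_t\|_{L^1}$ give

$$\limsup_{t\downarrow0}\int(1-\omega)|h_t|\le\int(1-\omega)|D_i|.$$

The right side can be made arbitrarily small. Since $\zeta=\mathbb 1_{U_1}-\mathbb 1_{U_2}$ is smooth on $U$, we conclude that $\int\zeta h_t\to\int\zeta D_i$. This limit is $\kappa'$ for $i=1$ and $-\kappa'$ for $i=2$. Therefore

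$$
\|\rho_t^1-\rho_t^2\|_{L^1}\ge\int\zeta\,(\rho_t^1-\rho_t^2)=\|\bar\rho^1-\bar\rho^2\|_{L^1}+2\kappa't+o(t).
$$

Now use the $f_n,V_n$ chosen for $i=1$ with the datum $\bar\rho^2$. By Lemma 3.2 and (A4), we get a solution $\tilde\rho^2$, with the same regularity, such that $\|\rho_t^1-\tilde\rho_t^2\|_{L^1}\le\|\bar\rho^1-\bar\rho^2\|_{L^1}$. So $\tilde\rho^2\ne\rho^2$, although both start from $\bar\rho^2$. The scaling $(t,x)\mapsto(L^2t,Lx)$ normalizes the mass. ∎

**Remark 6.2.** For $d=1$, Theorem 4.1 needs neither $m\le2$ nor (1.5). In Lemma 4.2, $\partial_x\psi_n$ solves a linear equation in divergence form with zero boundary values. Its $L^1(\Omega)$ norm is thus at most $\|\zeta'\|_{L^1}$, and $\iint\delta V\partial_x\psi_\delta=O(\delta)$.

## Appendix A. Parabolic toolbox

**(A1)** Let $f\in C^\infty(\mathbb R)$, with $f'$ positive and constant near $\pm\infty$. Let $V\in C_c^\infty(\Omega;\mathbb R^d)$, and let $\rho_0$ be smooth, positive and constant near $\partial\Omega$. The problem

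$$\partial_t\rho=\Delta f(\rho)+\nabla\cdot(\rho V),\qquad\partial_{\mathbf n}\rho=0,\qquad\rho(0)=\rho_0$$

has a classical solution on $\overline Q$ [LSU, Chapter V, Theorem 7.4]. By the maximum principle, $0<\rho\le e^{t\max\nabla\cdot V}\max\rho_0$.

**(A2)** Let $a>0$ and $V$ be smooth on $\overline Q$, and let $\zeta\in C_c^\infty(\Omega)$. The backward Neumann problem $\partial_t\psi+a\Delta\psi-V\cdot\nabla\psi=0$ with terminal value $\zeta$ has a solution that is smooth up to the boundary [LSU, Chapter IV, Theorem 5.3]. By the maximum principle, $|\psi|\le\|\zeta\|_\infty$.

**(A3)** For $q>1$, $0<k\le q$ and $\gamma=q(1+k/d)$, the Gagliardo–Nirenberg inequality [Nir] reads

$$\int_\Omega|v|^\gamma\le C\|v\|_{W^{1,q}}^q\Big(\int_\Omega|v|^k\Big)^{q/d}.$$

The case $k<1$ follows from the case $k=1$ by Hölder's inequality.

**(A4)** (Used only in Section 6.3.) Let $\rho$ be as in (A1), and let $\tilde\rho$ be a classical solution of the same equation and boundary condition with an added source $h$. Then

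$$\|\rho_t-\tilde\rho_t\|_{L^1}\le\|\rho_0-\tilde\rho_0\|_{L^1}+\int_0^t\|h\|_{L^1}.$$

This follows by testing with monotone approximations of $\operatorname{sign}(f(\rho)-f(\tilde\rho))$.
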